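# Generic segregation in the gang territoriality model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Alsenafi–Barbaro model of two gangs that avoid each other's graffiti, and its saturating version due to Fuest and Heydari. Segregation in these equations has so far been seen only numerically. For the saturating model we prove that, for all parameters and almost every initial datum of any prescribed finite smoothness, the long-time average of $\sqrt{uvf'(v)g'(u)}$ is at most $1$ at almost every point. Hence the gangs stay unmixed whenever the mixed state is linearly unstable, and their shared territory vanishes as avoidance grows. For the original model with fast-moving gangs, we prove global existence for large data and convergence of every solution to a step function. For equal masses we find the exact transition from mixing to two sharp territories.

## 1. Introduction

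Let $\Omega\subset\mathbb R^n$, $n\le3$, be a smooth bounded domain. We consider

$$
\begin{aligned}
u_t&=D_1\nabla\cdot(\nabla u+u\nabla w), & w_t&=-w+f(v),\\
v_t&=D_2\nabla\cdot(\nabla v+v\nabla z), & z_t&=-z+g(u),
\end{aligned}\tag{1}
$$

with no-flux boundary conditions. Here $u,v$ are gang densities and $z,w$ are their graffiti. We assume $D_1,D_2>0$, and that $f,g\in C^\infty([0,\infty))$ are nonnegative with $f',g'>0$.

The taxis coefficients $\chi_i$ have been scaled into $f$ and $g$. With $\xi_i=\chi_i/D_i$, the saturating model of Fuest and Heydari [FH] is

$$f(v)=\frac{\xi_1v}{1+v},\qquad g(u)=\frac{\xi_2u}{1+u}.\tag{2}$$

The original model of Alsenafi and Barbaro [AB] is $f=g=\mathrm{id}$, after also rescaling $u$ and $v$.

The spatial means $\bar u,\bar v$ are conserved. The *mixed state* is $(\bar u,\bar v,f(\bar v),g(\bar u))$. Put

$$R(u,v)=uv\,f'(v)\,g'(u).$$

The mixed state has dispersion relation $(\lambda+D_1k^2)(\lambda+D_2k^2)(\lambda+1)^2=D_1D_2k^4R(\bar u,\bar v)$. So it is linearly unstable exactly when $R(\bar u,\bar v)>1$.

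### Previous results

- Alsenafi and Barbaro [AB] derived the model formally. They located its phase transition by linear stability analysis and simulation.
- Barbaro, Rodríguez, Yoldaş and Zamponi [BRYZ] studied the reduction $w=v$, $z=u$. They proved weak stability and a mixing result for small masses. They also showed that their solution concept admits no segregated steady states.
- Fuest and Heydari [FH] proved that (1) has unique global bounded classical solutions when $f,g$ are bounded. For small data they proved mixing, and global existence for $f=g=\mathrm{id}$. They left open whether the gangs can separate, and studied this numerically.

A phase transition is known for a related equilibrium spin model [BCD]. Local stability and instability of steady states are known for reaction–diffusion–ODE systems [CMKS]. To my knowledge, no previous theorem describes the long-time behaviour of large solutions of (1).

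### New results

Fix a non-integer $\sigma>2$, as large as desired. A datum in $C^\sigma(\overline\Omega)^4$ is *admissible* if $u_0,v_0>0$ and $w_0,z_0\ge0$ on $\overline\Omega$, and

$$(\log u_0+w_0,\ \log v_0+z_0)\in X:=\{\phi\in C^\sigma(\overline\Omega;\mathbb R^2):\partial_\nu\phi=0\}.$$

The last condition is the compatibility condition of [FH].

"Almost every datum" is meant in the sense of prevalence [HSY]. A Borel subset of a Banach space is *prevalent* if there is a compactly supported random element $\Phi$ such that, for every $\Psi_0$, the sum $\Psi_0+\Phi$ lies in the set almost surely. Prevalent sets are dense, and in finite dimensions they are the Borel sets of full measure.

Section 3 defines prevalent sets $\mathcal G\subset C^\sigma(\overline\Omega;\mathbb R^2)$ and $\mathcal G'\subset X$, depending only on $\Omega$ and $\sigma$. We call an admissible datum *generic* if either

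1. $(w_0,z_0)\in\mathcal G$, with $u_0,v_0$ arbitrary; or
2. $w_0,z_0\in C^\infty(\overline\Omega)$ and $(\log u_0+w_0,\log v_0+z_0)\in\mathcal G'$.

Case 2 includes initially blank walls, $w_0=z_0=0$.

**Theorem 1 (segregation law).** Every global bounded classical solution of (1) with a generic datum satisfies

$$\limsup_{T\to\infty}\frac1T\int_0^T\sqrt{R(u(x,t),v(x,t))}\,dt\le1\qquad\text{for a.e. }x\in\Omega.\tag{3}$$

For bounded $f,g$, in particular for (2), all solutions are global and bounded by [FH]. The theorem then has no restriction on the parameters or the size of the data. Genericity cannot be dropped, since the mixed state is itself a solution.

**Corollary.** Consider a solution as in Theorem 1.

(a) If $R(\bar u,\bar v)>1$, there is $c=c(f,g,\bar u,\bar v)>0$ such that for a.e. $x$,

$$\liminf_{T\to\infty}\frac1T\int_0^T\big(|u(x,t)-\bar u|+|v(x,t)-\bar v|\big)\,dt\ge c.$$

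(b) For the model (2) and $0<\varepsilon\le1$,

$$\limsup_{T\to\infty}\frac1T\int_0^T\frac{|\{x:\min(u,v)(x,t)\ge\varepsilon\}|}{|\Omega|}\,dt\le\Big(\frac{2(1+\bar u+\bar v)}{\varepsilon}\Big)^{1/2}(\xi_1\xi_2)^{-1/4}.$$

This matches the simulations in [FH, §§6.1.1–6.1.2]. The runs that mix have $\sqrt{R(\bar u,\bar v)}<0.1$, and those that segregate have $\sqrt{R(\bar u,\bar v)}\approx1.10,\ 1.16,\ 3.87$. On the other hand, Lemma 2 shows that $u$ and $v$ stay bounded away from zero. The complete separation suggested in [FH, §6.1.3] can therefore only be approximate in our setting.

The second theorem concerns the original model when the gangs move quickly compared with the lifetime of graffiti.

**Theorem 2 (sharp territories).** Let $f=g=\mathrm{id}$ and $K\ge1$. There is $D_*=D_*(K,\Omega)$ such that the following holds whenever $D_1,D_2\ge D_*$. Take any admissible datum with all components at most $K$ and with $\bar u,\bar v\ge1/K$.

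(a) The classical solution is global and bounded. As $t\to\infty$ it converges, a.e. and in every $L^p$ with $p<\infty$, to a limit $(u_\infty,v_\infty,v_\infty,u_\infty)$. The limit takes at most three values, and $\log u_\infty+v_\infty$ and $\log v_\infty+u_\infty$ are constant.

(b) If $\bar u+\bar v\le2$, the limit is the mixed state.

(c) If $\bar u\bar v>1$ and the datum is generic, then $\Omega$ splits, up to a null set, into exactly two territories of positive measure. On them $(u_\infty,v_\infty)$ equals $(u_1,v_1)$ and $(u_2,v_2)$, where $u_1>u_2$, $v_1<v_2$ and $u_iv_i\le1$. Moreover $\|\nabla u(t)\|_{L^p}\to\infty$ for every $p>1$.

For equal masses this locates the transition exactly: all solutions mix if $\bar u=\bar v\le1$, and almost all form sharp territories if $\bar u=\bar v>1$. The case $\bar u=\bar v=1$ shows that the constant in (3) is optimal.

We do not prove convergence to a steady state for general parameters. For $f=g=\mathrm{id}$ and small $D_i$, boundedness remains a hypothesis in Theorem 1.

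### Idea of the proof of Theorem 1

At each point the graffiti solve a planar order-preserving ODE, driven by a uniformly Hölder continuous field. Its linearization grows at rate at least $\sqrt R-1$. We show that this growth is subexponential almost everywhere.

Growth amplifies the fine structure of the datum, and genericity prevents the driving field from cancelling that structure. But a bounded order-preserving flow cannot strongly stretch most of a ball. On a ball of radius $r$, the driving field needs time of order $\log(1/r)$ to disturb the order. We then restore the order by polynomial approximation, losing only a small power of $r$ in the radius.

The last step is inspired by Yomdin's work on volume growth [Y]. Using the irregularity of prevalent functions as a tool is in the spirit of [GG].

## 2. Preliminaries

Classical solutions are $C^1$ on $\overline\Omega\times[0,\infty)$ and $C^{2,1}$ for $t>0$. As in [FH], put $a=ue^w$, $b=ve^z$ and $\mathcal L=e^w\nabla\cdot(e^{-w}\nabla)$. Then

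$$a_t=D_1\mathcal La+aw_t,\qquad\partial_\nu a=0.\tag{4}$$

All statements about $a$ have analogues for $b$.

**Lemma 1.** Suppose $|w|,|w_t|\le K$, $\phi_t\le\mathcal L\phi+K(1+|\phi|)$ and $\partial_\nu\phi=0$. Then

$$\sup\phi\le C(K,\Omega)\big(1+\|\phi(0)\|_\infty+\sup_t\|\phi(t)\|_1\big).$$

*Proof.* This is the Moser–Alikakos iteration, as in [FH, Lemma 3.3]. For $\psi=\max(\phi,1)$ and $p\ge2$, testing and Nash's inequality give

$$\frac d{dt}\int e^{-w}\psi^p\le-c\int|\nabla\psi^{p/2}|^2+Cp\int\psi^p\le-\int\psi^p+Cp^C\Big(\int\psi^{p/2}\Big)^2.$$

Thus $m_p=\max(\|\psi(0)\|_\infty,\sup_t\|\psi\|_p)$ satisfies $m_p\le(Cp^C)^{1/p}m_{p/2}$. Iterate along $p=2^j$. ∎

For the rest of this section, fix a global bounded solution with admissible datum and an open set $\Omega'\Subset\Omega$. Constants may depend on both. Set

$$y=(w,-z),\qquad A=(\log a,-\log b),\qquad D=\operatorname{diag}(D_1,D_2).$$

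The system becomes

$$y_t=F(y,A),\qquad A_t-D\Delta A=F(y,A)+Q(\nabla y,\nabla A),\tag{5}$$

where $Q$ is quadratic with constant coefficients and

$$F(y,A)=\big(-y_1+f(e^{y_2-A_2}),\ -y_2-g(e^{A_1-y_1})\big).$$

**Lemma 2.** (a) $\inf u>0$ and $\inf v>0$ on $\Omega\times[0,\infty)$.

(b) There is $\theta\in(0,1)$ such that on $\Omega'\times[0,\infty)$,

$$|A(x,t)-A(x',t')|\le C(|x-x'|+|t-t'|^{1/2})^\theta.$$

(c) If $\rho\le1$, $B(x,\rho)\subset\Omega'$ and $|\nabla y|\le1/\rho$ on $B(x,\rho)\times[0,t]$, then $|\nabla A(x,t)|\le C\rho^{\theta-1}$.

*Proof.* (a) The function $\phi=\log(\sup a)-\log a\ge0$ solves $\phi_t=D_1\mathcal L\phi-D_1|\nabla\phi|^2-w_t$. Since $u$ is bounded and has mean $\bar u$, at each time $a\ge u\ge\bar u/2$ on a set of measure at least $c$. Poincaré's inequality gives $\|\phi\|_1\le C(1+\|\nabla\phi\|_2)$. Hence $Y=\int e^{-w}\phi$ satisfies

$$Y'\le-c\|\nabla\phi\|_2^2+C(1+Y)\le-c'Y^2+C'.$$

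So $Y$ is bounded, and Lemma 1 in the time variable $D_1t$ bounds $\phi$.

(b) Testing (4) with $e^{-w}a$ bounds $\int_t^{t+1}\|\nabla a\|_2^2$ uniformly in $t$. Testing with $e^{-w}a_t$ gives

$$\frac d{dt}\int e^{-w}|\nabla a|^2+c\int a_t^2\le C\int(1+|\nabla a|^2).$$

The uniform Gronwall lemma then bounds $\|\nabla a(t)\|_2$ and $\int_t^{t+1}\|a_t\|_2^2$.

Now multiply (4) by $e^{-w}$, differentiate in time using difference quotients, and test with $a_t$. Since $|w_{tt}|\le C(1+|b_t|)$,

$$\frac d{dt}\int e^{-w}a_t^2\le C\int(1+|\nabla a|^2+a_t^2+b_t^2).$$

Therefore $\sup_t\|a_t\|_2<\infty$, and $\nabla\cdot(e^{-w}\nabla a)$ is bounded in $L^2$. As $2>n/2$, the De Giorgi–Nash estimate [GT, Theorem 8.24] gives a uniform interior Hölder bound in $x$. Averaging over small balls and using the bound on $\|a_t\|_2$ gives one in $t$. By (a), these bounds pass to $A$.

(c) Write (4) as $a_t-D_1\Delta a+D_1\nabla w\cdot\nabla a=aw_t$, and rescale $B(x,\rho)\times(t-\rho^2,t]$ to unit size. The rescaled drift is bounded. Apply the interior $W^{2,1}_p$ estimate with $p>n+2$ [LSU, Ch. IV]. If $t\ge\rho^2$, apply it to $a-a(x,t)$. Otherwise apply it to $a-a(\cdot,0)$, extended by zero to negative times. In both cases the function is $O(\rho^\theta)$ and the rescaled source is $O(\rho)$. ∎

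Along the solution,

$$J:=\partial_yF=\begin{pmatrix}-1&vf'(v)\\ug'(u)&-1\end{pmatrix},\qquad\Gamma:=\partial_AF=-(J+I).$$

The off-diagonal entries of $J$ lie between two positive constants, and their product is $R$. Let $M(x;t,t')$ be the propagator of $q_t=J(x,t)q$. Its entries are nonnegative for $t\ge t'$. Define

$$q(x,t)=M(x;t,0)\binom11,\qquad E(x,t)=\sqrt{q_1q_2}.$$

Differentiating (5) in space gives

$$(\partial_jy)_t=J\,\partial_jy+\Gamma\,\partial_jA.\tag{6}$$

We write $\asymp$ for comparability up to constants.

**Lemma 3.** (a) $\partial_t\log E\ge\sqrt R-1$, and $|\partial_t\log E|\le L$ for a constant $L$.

(b) For $t\ge t'$, both column sums of $M(x;t,t')$ are $\asymp E(x,t)/E(x,t')$.

(c) $|\nabla\log E(x,t)|\le C\int_0^t(|\nabla y|+|\nabla A|)(x,t')\,dt'$.

(d) The distance from $\partial_jy(x,t)$ to the cone $\mathcal C=\{p\in\mathbb R^2:p_1p_2\ge0\}$ is at most $C(1+\sup_{t'\le t}|\nabla A(x,t')|)$.

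*Proof.* The ratio $k=q_1/q_2$ solves $k_t=J_{12}-J_{21}k^2$ with $k(0)=1$, so $k\asymp1$. Also

$$\partial_t\log E=-1+\tfrac12(J_{12}/k+J_{21}k),$$

which gives (a).

Next, $\nabla k_t=-2J_{21}k\nabla k+O(|\nabla J|)$, so $\int_0^t|\nabla k|\le C\int_0^t|\nabla J|$. This gives (c).

The row $\ell(t')=(1,1)M(t,t')$ solves $-\ell'=\ell J$. The same Riccati argument, backward in time, gives $\ell_1\asymp\ell_2$. Since $\ell(t')q(t')=q_1(t)+q_2(t)$, (b) follows.

Finally, while $p=\partial_jy\notin\mathcal C$, equation (6) gives $|p_i|_t\le-|p_i|+C|\nabla A|$ for both $i$. During such times $\operatorname{dist}(p,\mathcal C)=\min_i|p_i|$. This proves (d). ∎

## 3. Generic data

We use the Remez inequality of Brudnyi and Ganzburg [BG]. For a convex body $B\subset\mathbb R^n$ and a polynomial $P\ne0$ of degree at most $d$,

$$\big|\{x\in B:|P(x)|\le\lambda\sup_B|P|\}\big|\le4n\lambda^{1/d}|B|.\tag{7}$$

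**Definition.** Let $s>2$ be a non-integer. A function $\Psi\in C^s(\overline\Omega;\mathbb R^2)$ is *$s$-generic* if for every $d\in\mathbb N$ and $\varepsilon>0$ there are $\gamma,h_*>0$ such that

$$\big|\{x\in B:|\partial_1(\ell\cdot\Psi)(x)-P(x)|<h^{s-1+\varepsilon}\}\big|\le h^\gamma|B|\tag{8}$$

for all balls $B\subset\Omega$ of radius $h\le h_*$, all unit vectors $\ell\in\mathbb R^2$, and all polynomials $P$ of degree at most $d$.

Informally, $\Psi$ is nowhere smoother than $C^s$. The property is invariant under invertible linear maps of the target $\mathbb R^2$. For fixed $d,\varepsilon,\gamma,h_*$ it is a closed condition on $\Psi$, so the $s$-generic functions form a Borel set.

Fix an integer $N_0>s$. Let $\varphi(x)=\prod_i(x_i(1-x_i))^{N_0}$ on $[0,1]^n$, and $\varphi=0$ elsewhere. Put

$$\Phi(x)=\sum_{j\ge1}j^{-2}2^{-js}\sum_k\omega_{jk}\,\varphi(2^jx-k).$$

The inner sum runs over $k\in\mathbb Z^n$ with $2^{-j}(k+[0,1]^n)\subset\Omega$. The $\omega_{jk}$ are independent and uniform in the unit disc of $\mathbb R^2$.

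Level $j$ has $C^s$ norm $O(j^{-2})$, so the law of $\Phi$ is compactly supported in $C^s$. All derivatives of $\Phi$ of order less than $s$ vanish on $\partial\Omega$.

**Lemma 4.** For every $\Psi_0\in C^s(\overline\Omega;\mathbb R^2)$, the function $\Psi=\Psi_0+\Phi$ is almost surely $s$-generic.

*Proof.* Fix $d$ and a rational $\varepsilon$. For small dyadic $h$, consider triples $(B,\ell,P)$ in which $B$ has radius in $[h/2,h]$.

If $\sup_B|P|\ge1/h$, then (7) gives $|P|\ge h^{-1/2}$ outside a fraction $Ch^{1/(2d)}$ of $B$. Since $\nabla\Psi$ is bounded, such triples satisfy (8).

The remaining triples can be approximated by a deterministic family of at most $h^{-C}$ triples. We choose it so that $\partial_1(\ell\cdot\Psi)-P$ changes by at most $h^{s-1+\varepsilon}$, and $B$ is replaced by a smaller ball missing a fraction at most $h$. It suffices to bound, for each triple in this family, the fraction of $B$ on which

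$$|\partial_1(\ell\cdot\Psi)-P|<2h^{s-1+\varepsilon}.\tag{9}$$

Choose $j$ with $2^{-j}\asymp h^{1+\varepsilon/(2s)}$, and condition on all other levels. The ball contains $N\asymp h^{-n\varepsilon/(2s)}$ cubes of level $j$. They cover all but a fraction $Ch^{\varepsilon/(2s)}$ of it.

By (7), $|(\partial_1\varphi)(2^jx-k)|\ge h^{\varepsilon/4}$ outside a fraction $Ch^c$ of each cube. At such a point, (9) has conditional probability at most

$$Ch^{s-1+\varepsilon}j^22^{j(s-1)}h^{-\varepsilon/4}\le Cj^2h^{\varepsilon/4}.$$

So the fractions of the cubes on which (9) holds are conditionally independent variables in $[0,1]$ with means at most $h^{c'}$. By Hoeffding's inequality, their average exceeds $h^{c'}+N^{-1/4}$ with probability at most $e^{-2\sqrt N}$. A union bound over the family and the Borel–Cantelli lemma over dyadic $h$ finish the proof. ∎

Let $\mathcal G$ be the set of $\sigma$-generic functions. It is prevalent by Lemma 4.

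Let $\Delta^{-1}:C^\sigma\to C^{\sigma+2}$ be the Dirichlet inverse of the Laplacian, and put

$$\mathcal G'=\{\phi\in X:\Delta^{-1}\phi\text{ is }(\sigma+2)\text{-generic}\}.$$

For $s=\sigma+2$ we have $\Delta\Phi\in X$ and $\Delta^{-1}\Delta\Phi=\Phi$. So $\mathcal G'$ is prevalent in $X$.

A generic datum thus provides an $s$-generic function $\Psi$ in one of two ways.

- **Case 1:** $s=\sigma$, $y_0=\Psi$ and $A_0\in C^s$.
- **Case 2:** $s=\sigma+2$, $y_0\in C^\infty$ and $A_0=D\Delta\Psi$.

## 4. Proof of Theorem 1

Fix $\Omega'\Subset\Omega$ and put $\zeta=y_1+y_2=w-z$. Define

$$S(r,t)=\{x:\ B(x,r)\subset\Omega',\ \ |\nabla y|\le1/r\text{ on }B(x,r)\times[0,t]\}.$$

Fix $\kappa\in(0,1/6]$ and $K\ge1$. In Lemmas 5–7 we assume

$$x_0\in S(r,t_0),\qquad1\le t_0\le K\log(1/r),$$

with $r$ sufficiently small, and we write

$$\eta=r^\kappa,\qquad h=\eta^2r,\qquad B=B(x_0,h),\qquad E_0=E(x_0,t_0).$$

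Constants, polynomial degrees, exponents $\gamma>0$ and the smallness threshold for $r$ may depend on the solution, $\Omega'$, $\kappa$ and $K$. They never depend on $r$, $x_0$ or $t_0$. Note that $h\ge r^2$, and that $E(x_0,t)\ge e^{-t}\ge r^K$ for $t\le t_0$.

### 4.1. The fine structure of the datum survives

**Lemma 5.** There are $\ell\in\mathbb R^2$ with $|\ell|\asymp E_0$, and a polynomial $P$ of bounded degree, such that

$$|\nabla(\zeta(\cdot,t_0)-\ell\cdot\Psi-P)|\le C\eta E_0h^{s-1}\quad\text{on }B.$$

*Proof.* In this proof $E,M,\Gamma$ are evaluated at $x_0$. Put $V=(y,A)$ and $V^\circ(t)=V(x_0,t)$. We improve a polynomial approximation of $V$ in a bounded number of steps.

Let $N=K+2s+2$, and fix an integer $k_*$ with $\kappa(k_*-1)\ge K+1+2s$. For $0\le k\le k_*$ set

$$\lambda=\eta^{1/(4sk_*)},\qquad h_k=h\lambda^{k-k_*},\qquad B_k=B(x_0,h_k).$$

Then $h_{k_*}=h$, $h_0^s=\eta^{-1/4}h^s$ and $h_k/r\le\eta^{3/2}$. Define

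$$\|\phi\|_k=\sup_{B_k}|\phi|+h_k\sup_{B_k}|\nabla\phi|,\qquad[\phi]_k=\inf_{\deg P\le d_k}\|\phi-P\|_k.$$

The degrees $\lceil s\rceil+1=d_0\le d_1\le\cdots$ are chosen successively below.

Call a function *tame* at step $k$ if its derivatives of each order $j\ge0$ are $O(h_k^{-j})$ on $\frac14B_k$. By Taylor's theorem, a tame function has $[\,\cdot\,]_{k+1}\le C\lambda^{d_{k+1}+1}\le Cr^N$, provided $d_{k+1}$ is large.

We will estimate

$$X_k=\int_0^{t_0}\frac{[V(t)]_k}{E(t)}\,dt,\qquad\varepsilon_k=\eta^{3/2}X_k+r^{2s+1}.$$

*Step 1: the nonlinear terms.* By Lemma 2(c), $|\nabla V|\le C/r$ on $B_0\times[0,t_0]$. Let $P_k(t)$ be the $L^2(B_k)$ projection of $V(t)$ onto polynomials of degree at most $d_k$. By scaling and equivalence of norms on polynomials,

$$\|V-P_k\|_k\le C[V]_k,\qquad\|V-V^\circ\|_k+\|P_k-V^\circ\|_k\le Ch_k/r.$$

Let $\mathcal N(V)=F(V)-F(V^\circ)-F'(V^\circ)(V-V^\circ)$. This vanishes to second order at $V^\circ$, so

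$$\|\mathcal N(V)-\mathcal N(P_k)\|_k\le C\eta^{3/2}[V]_k.$$

Expanding $F$ about $V^\circ$ to high order shows that $\mathcal N(P_k)$ and $F(P_k)$ are within $Cr^N$ of polynomials of bounded degree in $\|\cdot\|_k$. Hence, for large $d_{k+1}$,

$$[\mathcal N(V)]_{k+1}\le C\eta^{3/2}[V]_k+Cr^N.\tag{10}$$

Also $|Q(\nabla V)-Q(\nabla P_k)|\le C[V]_k/(rh_k)$. So the source $\mathcal S=F(V)+Q(\nabla V)$ has a polynomial approximation $\Pi(t)$ of bounded degree such that, on $B_k$,

$$h_k^2|\Pi|\le C,\qquad h_k^2|\mathcal S-\Pi|\le C\eta^{3/2}[V]_k+Cr^N.\tag{11}$$

*Step 2: the heat equation.* Let $\chi$ be a standard cutoff, supported in $B_k$ and equal to $1$ on $\frac12B_k$. Let $H_t=e^{tD\Delta}$ on $\mathbb R^n$, and $t_-=\max(0,t-h_k^2)$. Duhamel's formula gives

$$\chi A(t)=H_{t-t_-}(\chi A(t_-))+\int_{t_-}^tH_{t-t'}\big(\chi\mathcal S-2D\nabla\cdot(A\nabla\chi)+DA\Delta\chi\big)\,dt'.$$

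Three contributions are tame:

- those containing derivatives of $\chi$, because $A$ is bounded and these sources vanish on $\frac12B_k$;
- the contribution of $\chi\Pi$, by (11);
- the first term when $t>h_k^2$, by smoothing.

For $t\le h_k^2$, let $\rho$ be $A_0$ minus its Taylor polynomial at $x_0$ of degree $\lfloor\sigma\rfloor$. The Taylor polynomial also gives a tame contribution. What remains of the first term is

$$Z_k(t)=\mathbf 1_{\{t\le h_k^2\}}H_t(\chi\rho).$$

Since $\|\rho\|_k\le Ch_k^\sigma$,

$$\int_0^{t_0}\|Z_k\|_k\,dt\le Ch_0^{\sigma+2}\le Ch_0^s.\tag{12}$$

The gradient bound for the heat kernel and (11) now give

$$[A(t)-Z_k(t)]_{k+1}\le Cr^N+C\eta^{3/2}\int_{t_-}^t\frac{[V(t')]_k}{h_k\sqrt{t-t'}}\,dt'.$$

Here $E(t)\asymp E(t')$, and the kernel has integral at most $2$. Dividing by $E(t)$ and integrating,

$$\int_0^{t_0}\frac{[A(t)-Z_k(t)]_{k+1}}{E(t)}\,dt\le C\varepsilon_k.\tag{13}$$

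*Step 3: the ODE and the iteration.* Up to a term independent of $x$, we have $y_t=J(x_0,t)y+\Gamma A+\mathcal N(V)$. Variation of constants, Lemma 3(b), (10) and (13) yield, for $t\le t_0$,

$$\Big[y(t)-M(t,0)y_0-\int_0^tM(t,t')\Gamma(t')Z_k(t')\,dt'\Big]_{k+1}\le CE(t)\varepsilon_k.\tag{14}$$

Since $[y_0]_{k+1}\le Ch_0^s$, estimates (12)–(14) imply

$$X_{k+1}\le Ct_0(h_0^s+\varepsilon_k)\le Ct_0h_0^s+\eta X_k.$$

Initially $X_0\le Ct_0r^{-K}\le r^{-K-1}$. The choice of $k_*$ gives $\eta^{k_*-1}X_0\le r^{2s}\le h^s$. Therefore $X_{k_*-1}\le Ct_0h_0^s$, and

$$\varepsilon_{k_*-1}\le Ct_0\eta^{5/4}h^s+r^{2s+1}\le\eta h^s.$$

*Step 4: the leading term.* Use (14) with $k=k_*-1$ and $t=t_0$.

In Case 1, (12) bounds the integral by $CE_0h_0^{s+2}\le C\eta E_0h^s$. The lemma follows with $\ell=(1,1)M(t_0,0)$.

In Case 2, $[y_0]_{k_*}\le Ch^{s+1}$, so only the integral matters. For $t'\le h_k^2$,

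$$M(t_0,t')\Gamma(t')=M(t_0,0)\Gamma(0)+O(E_0h_0^2).$$

By (12), this error again contributes at most $CE_0h_0^{s+2}$.

Let $\psi$ be $\Psi$ minus its Taylor polynomial at $x_0$ of degree $\lfloor s\rfloor$. Then $\rho=D\Delta\psi$. The difference $\chi\rho-D\Delta(\chi\psi)$ is bounded and vanishes on $\frac12B_k$. Modulo tame functions, therefore,

$$\int_0^{h_k^2}Z_k\,dt\equiv H_{h_k^2}(\chi\psi)-\chi\psi\equiv-\Psi.$$

The lemma follows with $\ell=-(1,1)M(t_0,0)\Gamma(0)$.

In both cases $|\ell|\asymp E_0$, by Lemma 3(b) and the uniform invertibility of $\Gamma$. ∎

### 4.2. Monotonicity on most smaller balls

**Lemma 6.** There are $\Lambda>0$, an index $i$, and a set $U\subset B$ with $|B\setminus U|\le r^\gamma|B|$, with these properties:

- $|\nabla\zeta(\cdot,t_0)|\le C\Lambda$ on $B$.
- For each $x\in U$, the ball $B(x,\eta h)$ lies in $B$, and $|\partial_i\zeta(\cdot,t_0)|\ge\eta\Lambda$ on it.

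Moreover,

$$E(x_0,t_0)\le r^{-2s}.\tag{15}$$

*Proof.* Let $\psi$ be $\Psi$ minus its Taylor polynomial at $x_0$ of degree $\lfloor s\rfloor$. Lemma 5 gives, on $B$,

$$\nabla\zeta(\cdot,t_0)=G+O(\eta E_0h^{s-1}),\qquad G=\nabla(\ell\cdot\psi)+P,$$

where $P$ is now a vector polynomial of bounded degree. Put $\Lambda=E_0h^{s-1}+\sup_B|P|$. Since $s>2$, we have $|G|+h|\nabla G|\le C\Lambda$ on $B$.

We claim that some component satisfies $|G_i|\ge\eta^{1/2}\Lambda$ outside a fraction $r^\gamma$ of $B$.

Suppose first that $\sup_B|P|\ge\eta^{-1/4}E_0h^{s-1}$. By (7), some component satisfies $|P_i|\ge\eta^{1/8}\Lambda$ outside such a fraction. Since $|\nabla(\ell\cdot\psi)|\le C\eta^{1/4}\Lambda$, the claim follows.

Otherwise $\Lambda\le2\eta^{-1/4}E_0h^{s-1}$. Apply (8) with $\varepsilon=\kappa/(8+16\kappa)$, so that $h^\varepsilon=\eta^{1/8}$. Outside a fraction $r^\gamma$ we get

$$|G_1|\ge|\ell|h^{s-1}\eta^{1/8}\ge c\eta^{3/8}\Lambda.$$

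This proves the claim.

Let $U$ consist of the points where $|G_i|\ge\eta^{1/2}\Lambda$ and $B(x,\eta h)\subset B$, decreasing $\gamma$ if needed. On each such ball,

$$|\partial_i\zeta(\cdot,t_0)|\ge(\eta^{1/2}-C\eta)\Lambda\ge\eta\Lambda.$$

Finally, $U$ is nonempty and $|\nabla\zeta(\cdot,t_0)|\le2/r$ on $B$. So $\eta E_0h^{s-1}\le2/r$, which gives (15). ∎

### 4.3. A long time step costs little in scale

Put $c_0=\theta/(3L)$, with $\theta$ from Lemma 2 and $L$ from Lemma 3. It is essential that $c_0$ does not depend on $\kappa$ or $K$.

**Lemma 7.** Let $\tau=c_0\log(1/r)$. All points of $B$ outside a fraction $r^\gamma$ belong to $S(r^{1+6\kappa},t_0+\tau)$.

*Proof.* Let $I=[t_0,t_0+\tau]$. Between times in $I$, we have $|M|\le Ce^{L\tau}=Cr^{-\theta/3}$.

*Step 1: a crude bound.* Let $\delta(x)=r-|x-x_0|$, and let $Y$ be the supremum of $\delta|\nabla y|$ on $B(x_0,r)\times[0,t_0+\tau]$. Lemma 2(c) with $\rho=\delta(x)/(2+2Y)$ gives

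$$\delta|\nabla A|\le Cr^\theta(1+Y)$$

on this set. Integrating (6) from $t_0$ gives

$$Y\le Cr^{-\theta/3}\big(1+\tau r^\theta(1+Y)\big).$$

For small $r$ it follows that $Y\le Cr^{-\theta/3}$. Consequently

$$|\nabla A|\le Cr^{2\theta/3-1}\quad\text{on }B\times[0,t_0+\tau].\tag{16}$$

*Step 2: order is preserved up to a small error.* Let $x\in B$, $t\in I$ and $m(x,t)=E(x,t)/E(x,t_0)$. By Lemma 3(d) and (16),

$$\partial_jy(x,t_0)=p+O(r^{2\theta/3-1})\quad\text{for some }p\in\mathcal C.$$

Then (6) and (16) give $\partial_jy(x,t)=M(x;t,t_0)p+O(1/r)$. The entries of $p$ have a common sign, so Lemma 3(b) implies

$$\partial_j\zeta(x,t)=c_j(x,t)\,m(x,t)\,\partial_j\zeta(x,t_0)+O(1/r),\qquad c_j\asymp1,\tag{17}$$

and

$$|\nabla y(x,t)|\le C\big(\Lambda m(x,t)+1/r\big).\tag{18}$$

*Step 3: stretching is small on average.* Let $B'=B(x,\eta h)$ with $x\in U$. On $B'$ the derivative $\partial_i\zeta(\cdot,t_0)$ has one sign and modulus at least $\eta\Lambda$.

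Since $\zeta$ is bounded, the divergence theorem gives $|\int_{B'}\partial_i\zeta(\cdot,t)|\le C|B'|/(\eta h)$. Integrating (17) therefore yields

$$\int_{B'}\Lambda m(\cdot,t)\le\frac{C|B'|}{\eta^2h}=\frac{C|B'|}{\eta^4r}\qquad(t\in I).$$

Put $m^*(x)=\max_{t\in I}m(x,t)$. Since $|\partial_t\log m|\le L$ and $\tau\ge1$, we have $m^*\le C\int_Im\,dt$. Covering $U$ by such balls $B'$ with bounded overlap gives

$$\int_U\Lambda m^*\le\frac{C\tau|B|}{\eta^4r}.$$

Let $W=\Lambda m^*+1/r$. By Chebyshev's inequality,

$$W(x)\le\frac2{\eta^5r}\tag{19}$$

for all $x\in U$ outside a set of measure $C\tau\eta|B|$.

*Step 4: from points to balls.* By (16), (18) and $x_0\in S(r,t_0)$, we have $|\nabla y|+|\nabla A|\le CW(x)$ on $B\times[0,t_0+\tau]$. Lemma 3(c) gives $|\nabla\log m|\le C\log(1/r)W$. Hence

$$|\nabla W|\le C\log(1/r)\,W^2\quad\text{a.e. in }B.$$

So $1/W$ is Lipschitz on $B$ with constant $C\log(1/r)$.

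If $x\in U$ satisfies (19), it follows that $W\le4/(\eta^5r)$ on $B(x,\eta^6r)\subset B$. On that ball $|\nabla y|\le CW\le1/(\eta^6r)$ up to time $t_0+\tau$. Since $\eta^6r=r^{1+6\kappa}$, the lemma follows after decreasing $\gamma$. ∎

### 4.4. Conclusion

Cover $S(r,t_0)$ with bounded overlap by balls of radius $h$ centred in it. Lemma 7 gives

$$\big|S(r,t_0)\setminus S\big(r^{1+6\kappa},\,t_0+c_0\log(1/r)\big)\big|\le Cr^\gamma.\tag{20}$$

Fix $\delta\in(0,1)$. Put $K=1/\delta$ and $N=\lceil1/(c_0\delta)\rceil$, and then choose $\kappa$ so small that $(1+6\kappa)^N\le2$. For a large integer $T$ and $0\le j\le N$, set

$$r_j=\exp\big(-(1+6\kappa)^j\delta T\big),\qquad T_j=\min(1+jc_0\delta T,\ T).$$

Then $1\le T_j\le K\log(1/r_j)$, $T_{j+1}-T_j\le c_0\log(1/r_j)$ and $T_N=T$. Applying (20) $N$ times,

$$|S(r_0,1)\setminus S(r_N,T)|\le Ce^{-\gamma\delta T}.$$

Every $x\in\Omega'$ lies in $S(r_0,1)$ for large $T$, because $\nabla y$ is bounded up to time $1$. By the Borel–Cantelli lemma, almost every $x\in\Omega'$ lies in $S(r_N,T)$ for all large integers $T$. For such $x$, Lemma 3(a) and (15) give

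$$\int_0^T(\sqrt R-1)\,dt\le\log E(x,T)\le2s\log(1/r_N)\le4s\delta T.$$

Since $R$ is bounded, restricting to integer $T$ does not change the upper limit in (3). Let $\delta\to0$ and exhaust $\Omega$ by sets $\Omega'$, both along sequences. This proves Theorem 1. ∎

**Proof of the Corollary.** (a) The function $\sqrt R$ is nonnegative, and it is smooth near $(\bar u,\bar v)$. So for some $C=C(f,g,\bar u,\bar v)$,

$$\sqrt{R(u,v)}\ge\sqrt{R(\bar u,\bar v)}-C(|u-\bar u|+|v-\bar v|)\quad\text{for all }u,v>0.$$

Average in time and use (3).

(b) For (2), put

$$q=\frac{\sqrt{uv}}{(1+u)(1+v)}=\frac{\sqrt R}{\sqrt{\xi_1\xi_2}}.$$

Considering the cases $\min(u,v)\ge1$ and $\min(u,v)<1$ separately gives $\min(u,v,1)\le2q(1+u+v)$. Hence

$$\mathbf 1_{\{\min(u,v)\ge\varepsilon\}}\le\sqrt{2q(1+u+v)/\varepsilon}.$$

Average over $\Omega\times(0,T)$ and apply the Cauchy–Schwarz inequality. The mean of $1+u+v$ is $1+\bar u+\bar v$. By (3) and the reverse Fatou lemma, the mean of $q$ has upper limit at most $(\xi_1\xi_2)^{-1/2}$. ∎

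## 5. Proof of Theorem 2

In Steps 1 and 2, constants depend only on $K$ and $\Omega$, and not on $D_1,D_2$.

### Step 1: global existence

Let $K'=3Ke^K$. Replace $f$ and $g$ by a smooth function $\tilde f$ with $\tilde f(s)=s$ on $[0,K']$ and $0\le\tilde f(s)\le\min(s,K'+1)$. By [FH, Theorem 1.1], the modified system has a global bounded solution. It satisfies $w,z,|w_t|,|z_t|\le K'+1$. We show that $u,v\le K'$, so that it solves the original system.

Since $\tilde f(v)\le v$, the mean of $w$ stays at most $K$. By Jensen's inequality,

$$\hat a(t):=\frac{\int u}{\int e^{-w}}\in[1/K,\ Ke^K].$$

Also $|\hat a'|\le C$. The function $\phi=a-\hat a$ satisfies

$$\int e^{-w}\phi=0,\qquad\phi_t=D_1\mathcal L\phi+O(1+|\phi|).$$

For large $D_1$, Poincaré's inequality gives

$$\frac d{dt}\int e^{-w}\phi^2\le-2cD_1\int e^{-w}\phi^2+\frac C{D_1}.$$

Thus $\|\phi\|_2\le C\epsilon(t)$, where $\epsilon(t)=e^{-cD_1t}+1/D_1$. In the time variable $D_1t$, the functions $\pm\phi/\epsilon$ satisfy the hypotheses of Lemma 1 with constants independent of $D_1$. Therefore

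$$\|a(t)-\hat a(t)\|_\infty\le C\big(e^{-cD_1t}+1/D_1\big).\tag{21}$$

Let $t_1=1/(K'+1)$. For $t\le t_1$, the maximum principle gives $a\le Ke^{K+1}\le K'$. For $t\ge t_1$ and large $D_*$, (21) gives $1/(2K)\le a\le K'$. Hence $u\le a\le K'$ at all times, and likewise $v\le K'$.

### Step 2: a Lyapunov functional

Let $t\ge t_1$, so that $c\le u,v\le C$. Write $o(1)$ for quantities that tend to zero as $D_*\to\infty$, uniformly in $t\ge t_1$. We modify the energy

$$\mathcal H=\int(u\log u+v\log v+uv)$$

of the reduced system in [BRYZ].

Put $\mu_1=\log a$ and $\mu_2=\log b$. Then $\mu_1+\partial_t\mu_1=\log u+v+u_t/u$, and similarly for $\mu_2$. So

$$\mathcal H'+\int\Big(\frac{u_t^2}u+\frac{v_t^2}v\Big)=\int u_t(\mu_1+\partial_t\mu_1)+\int v_t(\mu_2+\partial_t\mu_2).\tag{22}$$

First, $\int u_t\mu_1=-D_1\int u|\nabla\mu_1|^2\le0$.

Next define $\mathcal K_1=\frac{D_1}{2\hat a}\int e^{-w}|\nabla a|^2$. The identity $D_1\int e^{-w}|\nabla a|^2=-\int u_t(a-\hat a)$ and Poincaré's inequality give

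$$\|\nabla a\|_2\le\frac C{D_1}\|u_t\|_2,\qquad\mathcal K_1\le\frac C{D_1}\|u_t\|_2^2.\tag{23}$$

Moreover,

$$\int u_ta_t=-(\hat a\mathcal K_1)'-\frac{D_1}2\int w_te^{-w}|\nabla a|^2,$$

so $\hat a^{-1}\int u_ta_t\le-\mathcal K_1'+C\mathcal K_1$. By (21),

$$|\partial_t\mu_1-a_t/\hat a|=|1-a/\hat a|\,|\partial_t\mu_1|\le o(1)(|u_t|+|w_t|).$$

Together these give

$$\int u_t\,\partial_t\mu_1\le-\mathcal K_1'+o(1)\big(\|u_t\|_2^2+\|w_t\|_2^2\big).$$

Define $\mathcal K_2$ in the same way for $b$.

Finally, $w_{tt}+w_t=v_t$ gives $(\|w_t\|_2^2)'\le-\|w_t\|_2^2+\|v_t\|_2^2$, and similarly for $z$. Choose a small $c_1>0$, and then $D_*$ large. By (22), the functional

$$\mathcal E=\mathcal H+\mathcal K_1+\mathcal K_2+c_1\big(\|w_t\|_2^2+\|z_t\|_2^2\big)$$

satisfies $\mathcal E'\le-c\int(u_t^2+v_t^2+w_t^2+z_t^2)$. It is bounded below. With (23) we conclude that

$$\int_0^\infty\!\!\int_\Omega\big(|y_t|^2+|\nabla A|^2\big)<\infty.\tag{24}$$

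### Step 3: pointwise equilibrium

By Lemma 2(b), $y_t=F(y,A)$ is uniformly continuous in $t$ at each interior point. So (24) gives $y_t(x,t)\to0$ for a.e. $x$. That is, $w-v\to0$ and $z-u\to0$ a.e.

Fix $x_*\in\Omega$ and put $p(t)=(\mu_1,\mu_2)(x_*,t)$. By (24), Lemma 2(b) and the Arzelà–Ascoli theorem, $(\mu_1,\mu_2)(\cdot,t)-p(t)\to0$ locally uniformly. Writing $U=(u,v)$ and

$$\Theta(u,v)=(\log u+v,\ \log v+u),$$

we obtain

$$\Theta(U(x,t))-p(t)\to0\quad\text{for a.e. }x.\tag{25}$$

The map $\Theta:(0,\infty)^2\to\mathbb R^2$ is proper, and its Jacobian vanishes exactly where $uv=1$. Its fibre over $(\alpha,\beta)$ is given by

$$v=e^{\beta-u},\qquad\log u+e^{\beta-u}=\alpha.$$

The last expression has derivative $(1-ue^{\beta-u})/u=(1-uv)/u$. It is strictly increasing if $\beta\le1$. If $\beta>1$, it increases, decreases, and increases again. This gives two facts.

- **(F1)** A fibre has at most three points. At most one has $uv=1$, and at most two have $uv\le1$.
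- **(F2)** If a fibre has more than one point, all its points satisfy $u+v\ge u+1+\log v=1+\beta>2$.

### Step 4: convergence

A Lyapunov functional alone does not give convergence in problems of this type [PP]. We follow the nondegeneracy strategy of Andrews and Ball [AnB] (see also [BS]), and verify nondegeneracy with Ax's theorem [Ax]:

> If analytic germs $\lambda_1,\dots,\lambda_m$ of one variable, $m\ge1$, are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(\lambda_1,\dots,\lambda_m,e^{\lambda_1},\dots,e^{\lambda_m})$ has transcendence degree at least $m+1$ over $\mathbb C$.

**Claim.** Fix finitely many weights $\vartheta_i>0$ with sum $1$. Then every solution $(p,(U_i))$ of

$$\Theta(U_i)=p\ \text{ for all }i,\qquad\sum_i\vartheta_iU_i=(\bar u,\bar v)\tag{26}$$

is isolated.

Suppose not. By the curve selection lemma, the real analytic set (26) contains a nonconstant analytic arc. Along it, write $p=(\alpha,\beta)$ and $U_i=(u_i,v_i)$. Then

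$$\alpha=\sum_i\vartheta_i\log u_i+\bar v,\qquad v_i=\alpha-\log u_i,$$

with symmetric formulas for $\beta$ and $u_i$. So all $u_i,v_i$ are affine functions of the logarithms $\log u_j,\log v_j$.

Among these logarithms choose a maximal family $\lambda_1,\dots,\lambda_m$ that is $\mathbb Q$-independent modulo constants. The arc is nonconstant, so $m\ge1$. Every $e^{\lambda_j}$ lies in $\mathbb C(\lambda_1,\dots,\lambda_m)$, which contradicts Ax's theorem. This proves the claim.

Now let $\omega$ be the limit set of $p(t)$, and suppose it is not a single point. Choose $p_*\in\omega$ whose fibre has the largest cardinality, and surround the points of that fibre by small disjoint closed discs $N_i$. For small $\rho>0$:

- $\Theta^{-1}(\overline B(p_*,2\rho))\subset\bigcup_iN_i$, by properness.
- $\omega\not\subset\overline B(p_*,\rho)$.
- Each $p\in\omega\cap\overline B(p_*,\rho)$ has at most one preimage in each $N_i$.

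For the last point, the inverse function theorem gives exactly one preimage near each nondegenerate point of the fibre. By (F1) at most one disc remains, and a second preimage there would contradict the choice of $p_*$.

There are intervals $[t_j,t_j']$ with $t_j\to\infty$ and $p(t_j)\to p_*$, on which $|p-p_*|\le\rho$, with equality at $t_j'$. By (25) and continuity in time, for a.e. $x$ and all large $j$, the path $U(x,\cdot)$ stays in a single disc throughout $[t_j,t_j']$. Along a subsequence, define

$$\vartheta_i=\lim_j\frac{|\{x:U(x,t_j)\in N_i\}|}{|\Omega|},$$

and discard the indices with $\vartheta_i=0$.

Given $\rho'\in(0,\rho)$, choose $t_j''\in[t_j,t_j']$ with $|p(t_j'')-p_*|=\rho'$. Along a further subsequence, $p(t_j'')\to p\in\omega$. The volume fractions at the times $t_j''$ still tend to $\vartheta_i$. By (25), $p$ has a preimage $U_i$ in each remaining $N_i$, and this preimage is unique. Dominated convergence and conservation of mass give $\sum\vartheta_iU_i=(\bar u,\bar v)$.

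Since $\rho'$ was arbitrary, (26) has infinitely many solutions in a compact set. This contradicts the claim, so $p(t)$ converges to some $p_\infty$.

The fibre over $p_\infty$ is finite. Hence (25) and continuity in time show that $U(x,t)$ converges to a point of that fibre for a.e. $x$. With (F1) and boundedness, this proves (a).

### Step 5: identifying the limit

If the limit is not constant, (F2) gives $\bar u+\bar v>2$. This proves (b).

For a generic datum, Theorem 1 gives $u_\infty v_\infty\le1$ a.e. By (F1), the limit then takes at most two values. If $\bar u\bar v>1$ it cannot be constant, so it takes exactly two. They are oppositely ordered because $v=e^{\beta-u}$ on the fibre.

Finally, suppose that $\|\nabla u(t_j)\|_{L^p}$ stayed bounded for some $p>1$ and some $t_j\to\infty$. Then $u_\infty\in W^{1,p}(\Omega)$. This is impossible for a nonconstant two-valued function on a connected domain, which proves (c). ∎
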